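\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\usepackage{amsmath}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Inflationary $\alpha-$attractors and $F(R)$ gravity: the exact range of equivalence and lower bounds on the tensor-to-scalar ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine when an inflationary $\alpha-$attractor is the Einstein frame of an $F(R)$ gravity theory. Every attractor family has a critical value $\alpha_c>0$, for which we give a formula. Above it a regular $F(R)$ exists from the plateau down to the vacuum and the two frames give the same spectra. Below it no single-valued $F(R)$ exists. For the E-models $\alpha_c=(3+2\sqrt{2-1/n})^{-2}$, which is $1/25$ for a quadratic minimum. The same obstruction bounds the tensor-to-scalar ratio from below. If the slope $V'/V$ is log-convex we obtain $r>3(17-12\sqrt2)(1-n_s-r/8)^2$, with an optimal constant. For general regular $F(R)$ we obtain an optimal limit on how fast inflation can end, which gives $r>1/(3N^2)$ whenever the second Hubble-flow parameter stays below $2/N$. The slow-roll approximation is used only to express $n_s$ and $r$ at horizon crossing.
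\end{abstract}

\ccode{PACS numbers: 04.50.Kd, 98.80.Cq}

\section{Introduction}

Inflation is the leading account of the origin of the primordial perturbations. Its models are tested mainly through the spectral index $n_s$ and the tensor-to-scalar ratio $r$. We will compare our results with the Planck value\cite{planck} $n_s=0.9649\pm0.0042$ and with the value $n_s=0.9743\pm0.0034$ from the combination of ACT with other data\cite{act}.

The $\alpha-$attractors\cite{kl,klr} are plateau models that predict $n_s\simeq1-2/N$ and $r\simeq12\alpha/N^2$, where $N$ is the number of e-foldings. They include the Starobinsky model\cite{star}, so it is natural to look for an $F(R)$ description of the whole class. This was done at large curvature in Refs. [\citen{broy}], [\citen{oik1}], and numerically or parametrically in Refs. [\citen{mira}], [\citen{nara}]. The problem was recently revisited in Ref. [\citen{oik2}].

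Our starting point is the work of Kuiroukidis\cite{kui}, who considered a family of attractors with two exponents $n,m$. For $m=2n$ he found that the Einstein and Jordan frame observables agree approximately at moderate $N$, if $n\simeq1$ and $\alpha$ is small. He suggested that the equivalence should extend to a wider range of parameters.

Several general facts are known. When both descriptions exist, the spectra are invariant under the conformal transformation\cite{maki,chiba,defe}, although the number of e-foldings is not\cite{karam,raci}. For a given $F(R)$, accurate Jordan frame approximations are available\cite{khod}. The map from a potential to $F(R)$, including the expression for $F_{RR}$, is known in parametric form\cite{nara,moto,ivan}, and for some potentials it produces several branches\cite{mielke,pera,shta}. To our knowledge, the range of $\alpha$ for which the attractors have an $F(R)$ description has not been determined, and the resulting restrictions on $r$ have not been noticed.

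In this paper we find this range for every attractor family, in particular for all $n,m$. We also bound the difference between the two e-fold counts for every $N$. Then we derive two lower bounds on $r$, which apply well beyond the attractors. They have no counterpart for a general inflaton, where a tilt of order $1/N$ leaves the normalization of $r$ free\cite{mukh,roest,crem}. The results are labelled (I)--(IV).

The plan is the following. In section 2 we decide when the $F(R)$ theory exists. Sections 3 and 4 treat the observables in the Einstein and Jordan frames respectively. In section 5 we compare with earlier work and with the data.

Throughout we consider metric $F(R)$ gravity in vacuum, with $8\pi G=\hbar=c=1$, on the flat FRW background
\bea
\label{frw}
ds^2=-dt^2+a^2(t)\,d{\bf x}^2,\qquad H=\dot a/a,\qquad R=6(\dot H+2H^2).
\eea
Hats denote Jordan frame quantities. All decimal numbers that we derive are evaluations of the closed expressions given in the text.

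\section{Inflationary $\alpha-$attractors and the existence of their $F(R)$ gravity}

We call the theory $\hat S=\frac12\int d^4x\sqrt{-\hat g}\,F(\hat R)$ {\it regular} if $F_R>0$ and $0<F_{RR}<\infty$. These are the usual stability conditions\cite{defe}. With
\bea
F_R=e^{x},\qquad g_{\mu\nu}=e^{x}\hat g_{\mu\nu},\qquad \phi=\sqrt{\tfrac32}\,x,\qquad V=\frac{\hat RF_R-F}{2F_R^2},
\eea
the action becomes, up to a boundary term,
\bea
\label{act}
\int d^4x\sqrt{-\hat g}\left[\tfrac12e^x\hat R-e^{2x}V\right]=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\phi)^2-V\right].
\eea
Conversely, let a smooth $V(x)>0$ be given. Varying the left side with respect to $x$ gives the known inverse map\cite{ivan}
\bea
\label{inv}
\hat R=2e^x(V_x+2V),\qquad F=2e^{2x}(V_x+V),\qquad dF=e^xd\hat R .
\eea
We define $w:=V_x/V$, so that the potential slow-roll parameter is $\epsilon_V=w^2/3$. Then
\bea
\label{Q}
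\frac{d\hat R}{dx}=2e^xVQ,\qquad F_{RR}=\frac1{2VQ},\qquad Q:=w_x+(w+1)(w+2).
\eea
If $Q>0$ everywhere, Eq. (\ref{inv}) defines a regular $F$. If $Q$ changes sign, two different values of $F_R=e^x$ belong to the same $\hat R$. In that case no differentiable function $F(\hat R)$, stable or not, gives the potential.

A general attractor family has the form
\bea
\label{fam}
V=V_\infty f(y),\qquad y=x/\beta>0,\qquad \beta:=\sqrt\alpha .
\eea
We assume only that $f$ is smooth and positive, that $f\to0$ at the vacuum $y\to0$, and that $f\to1$ and $f_y,f_{yy}\to0$ on the plateau $y\to\infty$. On the plateau $Q\to2$, so a large-curvature branch of $F$ exists for every $\alpha$. The question is whether it reaches the vacuum.

No generality is lost in the identification $F_R=e^x$. A shift of $x$ only rescales $\hat R$ and $F$. The opposite orientation, $F_R=e^{-x}$, replaces $Q$ by $w_x+(w-1)(w-2)$, and this always changes sign. Indeed it tends to $2$ on the plateau and is at most $-1/4$ at the largest $x$ where $w=3/2$. Such a point exists because $\ln V\to-\infty$ as $x\to0$.

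With $W:=f_y/f=\beta w$ we have
\bea
\label{q}
q(y,\beta):=\beta^2Q=W_y+(W+\beta)(W+2\beta).
\eea
Suppose that $q(y,\beta)\geq0$ for all $y$. From
\bea
\frac{d}{dy}\left[e^{2\beta y}(f_y+\beta f)\right]=e^{2\beta y}f\,q
\eea
the bracket is non-decreasing. It is positive at points arbitrarily close to $y=0$, because $f$ rises from zero. Hence $W>-\beta$ everywhere, and for every $\beta'>\beta$ we obtain
\bea
\label{mono}
q(y,\beta')-q(y,\beta)=(\beta'-\beta)(3W+2\beta+2\beta')>0 .
\eea
Let $\beta_c$ be the supremum of those $\beta>0$ for which $q\leq0$ somewhere. Such values exist, since $f$ is not convex and $q(y,0)=f_{yy}/f$. For $\beta>\beta_c$ we have $q>0$ everywhere. For $\beta<\beta_c$, $q$ must be negative somewhere, since otherwise Eq. (\ref{mono}) would give $\beta_c\leq\beta$. Solving the quadratic of Eq. (\ref{q}) for $\beta$ we arrive at our first result.

\medskip\noindent
{\bf (I)} {\it The family of Eq. (\ref{fam}) has a regular $F(R)$ description on $x>0$ if $\alpha>\alpha_c$, and no single-valued one if $\alpha<\alpha_c$, where}
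\bea
\label{ac}
\sqrt{\alpha_c}=\frac14\sup_y\left[\sqrt{W^2-8W_y}-3W\right]\in(0,\infty]
\eea
{\it and the supremum is over the points where the root is real.}
\medskip

At $\alpha=\alpha_c$ we have $q\geq0$. For analytic $f$ the function $F$ is then still single-valued, but $F_{RR}$ diverges at any zero of $q$.

We now apply this to the family of Ref. [\citen{kui}], with $n>0$. Setting $z:=e^{-y}$ and $\xi:=\tanh(y/2)$, it reads
\bea
\label{pot}
f=4^m\frac{\xi^{2n}}{(1+\xi)^{2m}}=(1-z)^{2n}(1+z)^{2m-2n}.
\eea
That reference uses the field $\Phi=-\sqrt3x$ and an Einstein term $R$ instead of $R/2$, so its parameter is $\alpha_K=2\alpha$. From $d\xi/dy=(1-\xi^2)/2$ we obtain, for all $n$ and $m$,
\bea
\label{acnm}
W&=&\frac n\xi-m-(n-m)\xi,\nn\\
\sqrt{\alpha_c}&=&\frac14\sup_{0<\xi<1}\left[\sqrt{W^2+4(1-\xi^2)\left(\frac n{\xi^2}+n-m\right)}-3W\right].
\eea
As $\xi\to0$ the bracket equals $(\sqrt{n^2+4n}-3n)/\xi+O(1)$, and elsewhere it is bounded. Thus $\alpha_c$ is finite exactly when $n\geq1/2$. Three cases deserve a simpler form.

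For the E-models, $m=n$, the function $W=2n/(e^y-1)$ takes all positive values and obeys $W_y=-W-W^2/(2n)$. Hence
\bea
\label{QE}
Q=\left(1-\frac1{2n}\right)w^2+\left(3-\frac1{\sqrt\alpha}\right)w+2,
\eea
and minimizing $Q/w$ over $w>0$ gives
\bea
\label{acE}
\alpha_c(n,n)=\left(3+2\sqrt{2-1/n}\right)^{-2}.
\eea
This equals $1/25$ for $n=1$. As $n\to\infty$ it decreases to
\bea
\alpha_0:=(3+2\sqrt2)^{-2}=17-12\sqrt2\simeq0.0294 .
\eea

For $m=2n$, Eq. (\ref{pot}) gives $f=(1-z^2)^{2n}$. This subclass is therefore exactly the E-model with $\alpha$ replaced by $\alpha/4$, and
\bea
\label{ac2n}
\alpha_c(n,2n)=4\alpha_c(n,n).
\eea

For the T-models, $m=0$, we have $W=2n/\sinh y$ and $W_y=-W\sqrt{1+W^2/(4n^2)}$. Squaring the condition $q>0$ gives
\bea
\frac1{\alpha_c(n,0)}=\inf_{w>0}\left[\left(w+3+\frac2w\right)^2-\frac{w^2}{4n^2}\right].
\eea
For $n=1$ the minimum is at $w\simeq1.46$ and $\alpha_c\simeq1/33.45$.

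Finally, for $n=m=1$ we can include the side $x<0$ of the vacuum. With $s:=1/\sqrt\alpha$,
\bea
\tfrac12fQ=1-(s-1)(s-2)z+(s-1)(2s-1)z^2 .
\eea
The discriminant is $s^2(s-1)(s-5)$, so this expression is positive for $1\leq s<5$. For all other $s>0$ the roots are real and the linear coefficient is negative, so there is a positive root. This model is therefore a regular $F(R)$ theory on the whole field line exactly when $1/25<\alpha\leq1$.

\section{Cosmological Observables in the Einstein frame}

Let $N:=\ln(a_e/a)$ be the number of e-foldings that remain until the end of inflation, $\epsilon_1=1$. We use the exact quantities
\bea
\label{flow}
v:=\frac32\frac{dx}{dN},\qquad \epsilon_1:=\frac{d\ln H}{dN}=\frac{v^2}3,\qquad \epsilon_2:=-\frac{d\ln\epsilon_1}{dN}=\frac43\lambda v,
\eea
where $\lambda:=-v_x/v$. To first order in slow roll at the horizon crossing $k=aH$ one has\cite{schw}
\bea
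\label{obse}
n_s=1-2\epsilon_1-\epsilon_2,\qquad r=16\epsilon_1 .
\eea
We make no slow-roll assumption on the background. This matters because $Q$ first vanishes near the end of inflation as $\alpha$ is lowered.

Consider any potential for which $w>0$, $w\to0$ as $x\to\infty$, and $\ln w$ is convex. Then
\bea
\sigma:=-w_x/w
\eea
is positive and non-increasing in $x$. This class contains the monomials, the polynomial attractor $V\propto x^2/(x^2+\mu^2)$, and Eq. (\ref{pot}) for all $0\leq m\leq2n$. In the last case
\bea
\label{Wz}
W=\frac{2z\,[(2n-m)+mz]}{1-z^2}
\eea
is a sum of exponentials $e^{-jy}$ with non-negative coefficients, and is therefore log-convex.

The Friedmann equation gives $V=H^2(3-\epsilon_1)$, and Eq. (\ref{flow}) gives $d\ln H^2/dx=v$. We write $D:=-d/dx$ for the derivative along the roll. The exact dynamics is then
\bea
\label{psi}
D\psi=w-v,\qquad \psi:=\ln\frac{3H^2}{V}=-\ln\left(1-\frac{v^2}9\right),
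\eea
or equivalently
\bea
\label{lam}
\lambda=\frac{(9-v^2)(w-v)}{2v^2}.
\eea
Differentiating this with $Dv=\lambda v$ and $Dw=\sigma w$ we obtain
\bea
\label{Dlam}
D\lambda=K(\sigma-\lambda)+\sigma\lambda-\frac{18\lambda^2}{9-v^2},\qquad K:=\frac{9-v^2}{2v}.
\eea
At $\lambda=0$ the right side is positive. At $\lambda=\sigma$ it is negative, while $D\sigma\geq0$. Hence the inequalities
\bea
\label{trap}
0\leq\lambda\leq\sigma
\eea
persist once they hold. By Eq. (\ref{lam}) they imply $v\leq w$.

The inflationary attractor is the solution with $v\to0$ as $x\to\infty$ (see Ref. [\citen{alho}] for the phase space of the E- and T-models). To see that it obeys Eq. (\ref{trap}), let $v_X$ be the solution starting at a large $x=X$ with $v=w$, that is with $\lambda=0$. Since $v$ increases with $\psi$, Eq. (\ref{psi}) shows that the distance $|\psi_1-\psi_2|$ between two solutions cannot grow along the roll. For $X'>X$ both $v_X$ and $v_{X'}$ lie in $(0,w(X)]$ at $x=X$. The solutions therefore converge as $X\to\infty$, and the limit satisfies Eq. (\ref{trap}). The same contraction shows that the attractor is unique.

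If inflation ends, then $w\geq v=\sqrt3$ at that moment, so $w=\sqrt2$ at some earlier point. If $F$ is regular there, $Q>0$ gives
\bea
\sigma<w+3+\frac2w=3+2\sqrt2
\eea
at that point. By convexity the same bound on $\sigma$ holds at all earlier times. Since $16\epsilon_1/\epsilon_2^2=3/\lambda^2$ and $\lambda\leq\sigma$, we obtain the following.

\medskip\noindent
{\bf (II)} {\it Let a regular $F(R)$ theory have a potential in the above class, and let inflation end. On the attractor, wherever $\epsilon_V\leq2/3$, we have exactly $16\epsilon_1>3\alpha_0\epsilon_2^2$. By Eq. (\ref{obse}),}
\bea
\label{floor1}
r>3(17-12\sqrt2)\left(1-n_s-\frac r8\right)^2 .
\eea
{\it The constant is optimal.}
\medskip

To prove the optimality we find the large-$N$ behaviour for Eq. (\ref{pot}) with $0\leq m\leq2n$. Inflation ends at some $x_e>0$, because $\int w\,dx$ diverges at $x=0$ and so $\psi\to\infty$. Put $\alpha_*:=\alpha$ for $m<2n$, $\alpha_*:=\alpha/4$ for $m=2n$, and $s_*:=\alpha_*^{-1/2}$. As $x\to\infty$, Eq. (\ref{Wz}) gives $w\sim{\rm const}\cdot e^{-s_*x}$, $\sigma=s_*+O(w)$ and $D\sigma=O(w)$. Since $\lambda$ is bounded, Eq. (\ref{lam}) gives $w/v\to1$.

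By variation of constants, a solution of $Du=-Ku+g$ that is bounded as $x\to\infty$ obeys $|u(x)|\leq\sup_{x'\geq x}|g/K|$. Eq. (\ref{Dlam}) has this form with $u=\lambda-s_*$ and $g=O(1)$. Hence $\lambda=s_*+O(v)$, and $D\lambda$ is bounded. The derivative of Eq. (\ref{Dlam}) has the same form with $u=D\lambda$ and $g=O(1)$, so $D\lambda=O(v)$. We now use the exact relations
\bea
\frac{d}{dN}\frac1v=\frac23\lambda,\qquad \frac{d\epsilon_2}{dN}=-\frac89v^2(\lambda^2+D\lambda)
\eea
and recover the familiar attractor behaviour
\bea
\label{asym}
\epsilon_1\sim\frac{3\alpha_*}{4N^2},\quad \epsilon_2\sim\frac2N,\quad \frac{d\epsilon_2}{dN}\sim-\frac2{N^2},\quad x=\sqrt{\alpha_*}\ln N+O(1).
\eea
In particular $16\epsilon_1/\epsilon_2^2\to3\alpha_*$. By Eq. (\ref{acE}) there are regular E-models with $\alpha_*$ arbitrarily close to $\alpha_0$, which completes the proof of (II).

\section{Cosmological Observables in the Jordan frame}

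The Jordan frame background is $\hat a=e^{-x/2}a$, $d\hat t=e^{-x/2}dt$. In this section a dot denotes $d/d\hat t$. From Eq. (\ref{flow}) we obtain
\bea
\label{HJ}
\hat H=e^{x/2}H\left(1+\frac v3\right),\qquad b:=\frac{\dot F_R}{2\hat HF_R}=-\frac v{3+v}.
\eea
In $F(R)$ gravity the scalar and tensor modes obey $(Z^2\chi_k')'+k^2Z^2\chi_k=0$ in conformal time. Here $Z^2$ is the coefficient in the quadratic action, namely (see section 7 of Ref. [\citen{defe}])
\bea
Z_s^2=\frac{6\hat a^2F_Rb^2}{(1+b)^2},\qquad Z_t^2=\hat a^2F_R .
\eea
Inserting Eq. (\ref{HJ}) gives $Z_s^2=2a^2\epsilon_1$ and $Z_t^2=a^2$, the Einstein frame values. This is the known conformal invariance: the spectra are the same functions of $k$. It also holds for the scalar-tensor action of Eq. (\ref{act}) when $\alpha<\alpha_c$.

A difference appears only when a mode is labelled by its e-fold number\cite{karam,raci}. We count in both frames between the same two hypersurfaces, $k=aH$ and $\epsilon_1=1$. Then
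\bea
\hat N=N+\Delta,\qquad \Delta:=\tfrac12(x-x_e).
\eea
For $0\leq m\leq2n$, Eq. (\ref{Wz}) gives $W\leq2n/\sinh y$. Using $v\leq w$ and $y_e>0$ we find
\bea
N\geq\int_{x_e}^x\frac{3\,dx}{2w}\geq\frac{3\alpha}{4n}(\cosh y-\cosh y_e)\geq\frac{3\alpha}{2n}\sinh^2\frac{\Delta}{\sqrt\alpha}.
\eea
For $m=2n$ we apply this to the equivalent E-model, which replaces $\alpha$ by $\alpha_*$. Together with Eq. (\ref{asym}) this gives the comparison of the two frames.

\medskip\noindent
{\bf (III)} {\it For $n\geq1/2$, any $m$ and $\alpha>\alpha_c(n,m)$, the potential of Eq. (\ref{pot}) and its $F(R)$ theory have identical spectra. For $0\leq m\leq2n$ and every $N>0$, the observables on the attractor, as functions of the e-fold number of each frame, obey}
\bea
\label{shift}
&&n_s^{(J)}(N)=n_s^{(E)}(N-\Delta),\qquad r^{(J)}(N)=r^{(E)}(N-\Delta),\nn\\
&&0<\Delta\leq\sqrt{\alpha_*}\,\sinh^{-1}\sqrt{\frac{2nN}{3\alpha_*}} .
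\eea
{\it The bound is asymptotically attained as $N\to\infty$, where Eq. (\ref{obse}) gives}
\bea
n_s^{(J)}-n_s^{(E)}\sim-\frac{\sqrt{\alpha_*}\ln N}{N^2},\qquad \frac{r^{(J)}}{r^{(E)}}-1\sim\frac{\sqrt{\alpha_*}\ln N}{N}.
\eea

We now drop every assumption on the shape of the potential. Consider any regular $F(R)$ and an inflationary solution along which the curvature decreases, so that $v>0$. Differentiating the first of Eqs. (\ref{HJ}) we obtain
\bea
\label{eJ}
\hat\epsilon:=-\frac{\dot{\hat H}}{\hat H^2}=\frac{3v\,[\Gamma(v)-\epsilon_2]}{2(3+v)^2},\qquad \Gamma(v):=2(1+v)\left(1+\frac v3\right).
\eea
On the other hand Eq. (\ref{frw}) gives
\bea
\frac{d}{d\hat t}\left(\hat a^4\dot{\hat H}\right)=\frac16\hat a^4\dot{\hat R}<0 .
\eea
Suppose that $\epsilon_2\leq2$ at $N=N_*$, as is certainly true when the observed modes cross the horizon. Then $\dot{\hat H}<0$ at that moment, and hence at all later times. Eq. (\ref{eJ}) then gives
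\bea
\label{speed}
\epsilon_2<\Gamma(v)=2\left(1+\sqrt{3\epsilon_1}\right)\left(1+\sqrt{\epsilon_1/3}\right).
\eea

This limit cannot be lowered. Any prescribed history $0<v(N)<3$ is an exact solution for the potential $V=H^2(3-\epsilon_1)$ found by integrating Eq. (\ref{flow}). By Eq. (\ref{Q}) it belongs to a regular $F$ precisely when $\hat R=6\hat H^2(2-\hat\epsilon)$ has a negative time derivative. This is the case for a small constant $\hat\epsilon>0$. Such histories start from a fixed point with $\epsilon_2=0$ and approach equality in Eq. (\ref{speed}), at every fixed $v$, as $\hat\epsilon\to0$.

Since $dv/dN=-v\epsilon_2/2$, Eq. (\ref{speed}) bounds the time needed to end inflation:
\bea
\label{T}
N\geq T(v):=\int_v^{\sqrt3}\frac{3\,du}{u(1+u)(3+u)}=\ln\left[\frac{3^{3/4}}{1+\sqrt3}\,\frac{(1+v)^{3/2}}{v\sqrt{3+v}}\right].
\eea
The function $T$ is decreasing, so $v(N_1)\geq v_1$ whenever $N_1\leq T(v_1)$. If also $\epsilon_2\leq p/N$ on $N_1\leq N\leq N_*$, then $\epsilon_1N^p$ is non-decreasing in $N$ there. Hence
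\bea
\label{gen}
16\epsilon_1(N_*)\geq\frac{16}3v_1^2\left(\frac{N_1}{N_*}\right)^p .
\eea
Eq. (\ref{T}) gives $T(0.23)>1$, $T(0.4)>0.628$ and $T(0.6)>0.394$. Inserting these three pairs $(v_1,N_1)$ in Eq. (\ref{gen}) we obtain our last result.

\medskip\noindent
{\bf (IV)} {\it Consider inflation with decreasing curvature in any regular $F(R)$ theory, with $\epsilon_2\leq2$ at some $N_*\geq1$. Then Eqs. (\ref{speed}) and (\ref{T}) hold until inflation ends, and $r=16\epsilon_1(N_*)$ obeys}
\bea
\label{floor2}
r&>&0.28\,N_*^{-p}\qquad\ \ \mbox{\it if }\ \epsilon_2\leq p/N\ \mbox{\it for }\ 1\leq N\leq N_*,\nn\\
r&>&0.336\,N_*^{-2}\qquad\mbox{\it if }\ \epsilon_2\leq2/N\ \mbox{\it for }\ 0<N\leq N_*,\\
r&>&0.47\,N_*^{-3/2}\quad\ \ \mbox{\it if }\ \epsilon_2\leq3/(2N)\ \mbox{\it for }\ 0<N\leq N_*.\nn
\eea

We do not claim that these three constants are optimal. However, $0.336$ cannot be replaced by $0.4$, as the following history shows.

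For $v\leq v_1=0.36$ take $\epsilon_2=22v/3$. Then $e^x\propto v^{-2/11}$, $H^2\propto e^{-2v/11}$, and
\bea
\hat\epsilon=\frac{v(3-7v+v^2)}{(3+v)^2},\qquad \hat R\propto(ve^v)^{-2/11}(18+9v+9v^2-v^3).
\eea
The curvature decreases, because $d\hat R/dv$ is a negative multiple of $36-45v-162v^2+49v^3-2v^4$, which exceeds $1$ on this interval. For $v\geq v_1$ keep $\hat\epsilon$ fixed at $\hat\epsilon(v_1)\simeq0.01944$, so that $\hat R$ continues to decrease. Eq. (\ref{eJ}) and partial fractions give
\bea
N(v_1)=\int_{v_1}^{\sqrt3}\frac{3\,dv}{(3+v)[v^2+(1-\hat\epsilon)v-3\hat\epsilon]}\simeq0.748<\frac2{\epsilon_2(v_1)}\simeq0.758 .
\eea
Thus $h:=2/\epsilon_2-N$ is positive at $v_1$, and it is clearly positive at $v=\sqrt3$. Its derivative is $dh/dv=-(2v/\epsilon_2^2)\,d(\epsilon_2/v)/dv$, which vanishes for $v<v_1$. For $v>v_1$ it has the sign opposite to $v^3-(3-6\hat\epsilon)v+18\hat\epsilon$, a convex function that is negative at $v_1$. So $h$ has no interior minimum there, and $\epsilon_2<2/N$ throughout. All these inequalities are strict, so the junction at $v_1$ can be smoothed. For this history $16\epsilon_1N^2\to48/121<0.4$ as $N\to\infty$.

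\section{Discussion}

Results (I) and (III) answer the question raised in Ref. [\citen{kui}]. The equivalence of the two descriptions requires neither $m=2n$, nor $n\simeq1$, nor large $N$. It holds for all $n\geq1/2$ and all $m$ above the threshold of Eq. (\ref{acnm}), and it fails below it. Thus it is the small-$\alpha$ limit, emphasized in Refs. [\citen{oik1}], [\citen{nara}], [\citen{kui}], in which the $F(R)$ description breaks down.

In the normalization of Ref. [\citen{kui}], Eq. (\ref{ac2n}) puts the threshold at $\alpha_K=0.32$ for $n=1$, and above $0.235$ for every $n$. The values $\alpha_K=0.0625$, $0.09$ and $0.125$ used there all lie below it. The function constructed there therefore approximates only the large-curvature branch of a multivalued Lagrangian.

As an example take $n=1$ and $\alpha_K=0.0625$, that is $\alpha_*=1/128$. Eq. (\ref{QE}) has the roots $w\simeq0.244$ and $w\simeq16.4$. By Eq. (\ref{inv}) the curvature falls to $6.6V_\infty$, rises to $13.4V_\infty$ and then falls to zero. Between these two curvatures $F$ has three branches.

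For every subcritical E-model with $n\geq1$, and so also for $m=2n$, the large-curvature branch ends before inflation does. Indeed the product of the roots of Eq. (\ref{QE}) is at most $4$, so the first root has $w\leq2$. Since $\sqrt\alpha<1/5$, at that point
\bea
\frac V{V_\infty}=\left(1+\frac{\sqrt\alpha\,w}{2n}\right)^{-2n}>e^{-2/5}>\frac23 .
\eea
On the attractor $3H^2\leq V_\infty$, and so $\epsilon_1=3-V/H^2<1$.

The observables cannot distinguish the frames, a possibility left open in Ref. [\citen{kui}]. Eq. (\ref{shift}) remains valid for the scalar-tensor form of Eq. (\ref{act}). For $n=1$, $m=2$ and $N=60$ it gives $\Delta<0.44$ at $\alpha_K=0.0625$ and $\Delta<0.58$ at $\alpha_K=0.125$. The two sets of predictions therefore differ only by a relabelling of less than one e-folding. Also $r^{(J)}\sim12\alpha_*/N^2$, which depends on $\alpha$ as in Refs. [\citen{broy}], [\citen{mira}], unlike the value $12/N^2$ found in Ref. [\citen{oik1}].

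Regarding the data, Eq. (\ref{floor1}) gives a minimal $r$ of about $1.1\times10^{-4}$ for the central Planck value of $n_s$, and about $5.8\times10^{-5}$ for the central ACT value. It does not involve $N$ and is therefore independent of reheating. At $N_*=60$ the second of Eqs. (\ref{floor2}) gives $r>9\times10^{-5}$. The third applies to the scaling $n_s\simeq1-3/(2N)$, which matches the ACT value, and gives $r>10^{-3}$. The underlying inequalities for $\epsilon_1$ and $\epsilon_2$ are exact. Their translation into $r$ and $n_s$ carries the usual relative corrections of first order in the flow parameters.

Both lower bounds rest on a hypothesis about the evolution after the observable window, namely log-convexity in (II) and $\epsilon_2\leq p/N$ in (IV). One can evade them by continuing the large-curvature branch of a small-$\alpha$ model with a different regular function. The potential must then depart from the attractor form, and by Eq. (\ref{T}) more than $\ln(0.48/v)$ e-foldings remain after the point of departure. It would be interesting to know whether similar bounds survive in the presence of a second scalar field or a Weyl-squared term.

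\end{document}
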